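\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}\numberwithin{theorem}{section}

\def\p{\partial}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\th{\vartheta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Alg}{Alg}
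\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Irreducible positive energy modules over the Lie conformal superalgebras $CK_6$, $K_N$, $W_N$ and $S_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize $CK_6$, $K_N$ ($N\geq 5$), $W_N$ and $S_N$ ($N\geq 3$) by means of free fermions, an affine Lie algebra and the Virasoro algebra. We classify the degenerate positive energy modules with finite-dimensional energy spaces, and we construct all the non-degenerate irreducible ones and compute their characters. For $CK_6$ the affine algebra is $\widehat{\fsl}_4$ at level $-2$, and the Virasoro central charge is $81$.
\end{abstract}

\section{Introduction}

The modes of a Lie conformal superalgebra $R$ span a Lie superalgebra $\Alg R$, and the states of a field theory with chiral symmetry $R$ form a positive energy module over $\Alg R$ \cite{K}.

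The finite simple Lie conformal superalgebras were listed in \cite{FK}. Their \emph{finite} irreducible modules were studied in \cite{BKLR} for types $W$ and $S$, in \cite{BKL} for type $K$, and in \cite{BKL2} for $CK_6$ (see also \cite{MZ}). In \cite{BKLR,BKL,BKL2} one induces from a reductive Lie algebra and determines the degenerate highest weights, for which the induced module is reducible. The cuspidal $\Alg R$-modules have also been classified \cite{CL,MMZ}.

The \emph{positive energy} modules are well studied for the small superalgebras. The Virasoro characters were found in \cite{FFu}, and the superconformal algebras with $N\leq 4$ are treated by quantum reduction in \cite{KW}. These superalgebras have central extensions, whereas
\begin{equation}\label{list}
CK_6,\qquad K_N\ (N\geq 5),\qquad W_N\ (N\geq 3),\qquad S_N\ (N\geq 3)
\end{equation}
have none \cite{KL,CK}. To our knowledge the characters of their irreducible positive energy modules were not known, even for generic weights. The closest result we know is the Shapovalov determinant of $K_6$ \cite{GL}.

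In the present paper we carry out the program of \cite{BKLR,BKL,BKL2} for the positive energy modules over (\ref{list}). Generalized Verma modules are too large for this purpose. We replace them by the modules
\[
T(\mu,h)=F\otimes M,
\]
where $F$ is the Fock space of $N$ pairs of free fermions and $M$ is an irreducible highest weight module over an affine Lie algebra and the Virasoro algebra. We prove that $\Alg R$ acts on $T(\mu,h)$, and that the action is irreducible outside an explicit set of weights. The irreducible characters are then given by the formulas of Kashiwara--Tanisaki \cite{KT} and Feigin--Fuchs \cite{FFu}.

For $CK_6$ and a dominant integral weight $\mu$ of $\so_6$ with labels $n_1,n_2,n_3$, the module $T(\mu,h)$ is degenerate exactly when $n_1n_2n_3=0$. These are the $\so_6$-weights of the three quadrants in the diagram of \cite{BKL2}. For $K_N$ the degenerate dominant weights are the multiples of the first fundamental weight. For $W_N$ and $S_N$ we find the degenerate weights among all highest weights. We do not compute the characters of the degenerate irreducible modules.

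The construction of $T(\mu,h)$ is a semi-infinite induction in the sense of \cite{V}, and we remove the anomaly by the cohomological method used for Wakimoto modules in \cite{FFr}. Related fermionic realizations of superconformal algebras appear in \cite{BV,BOP}. The result for $W_N$ is an odd analogue of the work of Billig and Futorny on vector fields on a torus \cite{BF}. Our proof of irreducibility uses an infinite chain of odd reflections. Each period of the chain repeats a calculation known for the finite-dimensional periplectic and Cartan type superalgebras \cite{S1,S2}. No computer calculations are involved.

This work is organized as follows. Section \ref{s2} fixes the notation. In Section \ref{s3} we describe the superalgebras (\ref{list}) and construct the induced modules (Theorem \ref{real}). Section \ref{s4} contains the classification of degenerate weights (Theorem \ref{main}), the character formula (Theorem \ref{char}), and their proofs.

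\section{Lie conformal superalgebras and their positive energy modules}\label{s2}

We use the language of Lie conformal superalgebras and vertex superalgebras from \cite{K}. Write $[a_\la b]=\sum_j \frac{\la^j}{j!}a_{(j)}b$. The Lie superalgebra $\fg=\Alg R$ is spanned by the modes $a_{(n)}$ ($a\in R$, $n\in\ZZ$), with
\[
(\p a)_{(n)}=-na_{(n-1)},\qquad
[a_{(m)},b_{(n)}]=\sum_{j\geq0}\binom mj (a_{(j)}b)_{(m+n-j)}.
\]
A homomorphism of Lie conformal superalgebras from $R$ to a vertex superalgebra turns every module over the latter into a $\fg$-module.

Let $L\in R$ be a Virasoro element such that $L_{(0)}=\p$ and $L_{(1)}$ is diagonalizable on $R$ with rational eigenvalues, called conformal weights. Denote the mode $L_{(1)}\in\fg$ by $L_0$. If $a$ has conformal weight $\Delta_a$, then $a_{(n)}$ has \emph{energy} (that is, $\mathrm{ad}\,L_0$-eigenvalue) $\Delta_a-n-1$. We decompose $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ according to the sign of the energy.

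A $\fg$-module has \emph{positive energy} if $L_0$ is diagonalizable and has an eigenvalue $h$ such that all eigenvalues lie in $h+\QQ_{\geq0}$. The $h$-eigenspace is called the \emph{top}. An irreducible positive energy module has an irreducible $\fg^0$-module $U$ as its top, and it is the unique irreducible quotient of the generalized Verma module $U(\fg)\otimes_{U(\fg^0\oplus\fg^-)}U$. We do not distinguish modules that differ by a change of parity.

We shall need the cochain complex of \cite{BKV}, with the usual signs in the super case. Suppose that $R$ has a finite $\CC[\p]$-basis $\{e_i\}$ and acts by conformal derivations on a commutative differential superalgebra $A$. The basic complex $\widetilde C(R,A)$ is the continuous Chevalley--Eilenberg complex of the annihilation superalgebra with coefficients in $A$. Thus it is the free commutative superalgebra over $A$ on generators $\p^n\gamma^i$, where $\gamma^i$ is dual to $e_i$ and has the opposite parity. Its differential $d$ is an odd derivation commuting with $\p$. The element $d\gamma^i$ is quadratic in the generators and encodes the bracket of $R$. For $f\in A$, the element $df$ is linear in the generators and encodes the action on $f$.

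The reduced complex is $\widetilde C/\p\widetilde C$. Its $1$-cochains are the $\CC[\p]$-linear maps $R\to A$, and its $2$-cochains are the skew-symmetric sesquilinear maps $R\otimes R\to A[\la]$. Its second cohomology classifies the $\CC[\p]$-split extensions of $R$ by the abelian ideal $A$.

\section{The Lie conformal superalgebras $CK_6$, $K_N$, $W_N$, $S_N$ and the induced modules}\label{s3}

Let $\Lambda(N)=\bigoplus_r\Lambda^r$ be the Grassmann superalgebra on $\xi_1,\dots,\xi_N$, and let $\p_i=\p/\p\xi_i$. We recall the definitions from \cite{FK,CK} and decompose each superalgebra as $R=\bigoplus_{j\geq-1}R_j$.

\medskip
\noindent $\bullet$ $K_N=\CC[\p]\otimes\Lambda(N)$, where for $f\in\Lambda^r$ and $g\in\Lambda^s$
\begin{equation}\label{KN}
[f_\la g]=(r-2)\p(fg)+(-1)^r\sum_i(\p_if)(\p_ig)+\la(r+s-4)fg .
\end{equation}
Here $L=-\frac12\cdot1$, and $\Lambda^r$ has conformal weight $2-r/2$. We put $R_0=\CC[\p](\Lambda^0\oplus\Lambda^2)$, and $R_j=\CC[\p]\Lambda^{j+2}$ for $j\neq0$.

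\medskip
\noindent $\bullet$ $CK_6\subset K_6$ is spanned over $\CC[\p]$ by the elements
\[
f-\sqrt{-1}\,(-1)^{r(r+1)/2}(-\p)^{3-r}f^*,\qquad f\in\Lambda^r,\quad r\leq3,
\]
where $f^*$ is the Hodge dual. The elements with $r=1$ span $R_{-1}$, those with $r=0,2$ span $R_0$, and those with $r=3$ span $R_1$. The element with $f=-\frac12$ is $L$. Here $N=6$.

\medskip
\noindent $\bullet$ $W_N=\CC[\p]\otimes(\mathrm{Der}\,\Lambda(N)\oplus\Lambda(N))$, where for derivations $a,a'$ and $f,g\in\Lambda(N)$
\[
[a_\la a']=[a,a'],\quad [a_\la f]=a(f)-(-1)^{p(a)p(f)}\la fa,\quad [f_\la g]=-(\p+2\la)fg.
\]
Its subalgebra $S_N$ is the kernel of the divergence
\[
\sum_i P_i\p_i+f\ \longmapsto\ \sum_i(-1)^{p(P_i)}\p_iP_i-\p f .
\]
Both are graded by $\deg\xi_i=1=-\deg\p_i$. In both we take $L=-1+\frac1N\p E$, where $E=\sum_i\xi_i\p_i$.

\medskip
Put $R_{\geq j}=\bigoplus_{l\geq j}R_l$. The following properties are read off from these formulas.
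\begin{itemize}
\item[(G1)] $R_j$ has parity $j$ and a finite $\CC[\p]$-basis of $L_{(1)}$-eigenvectors, and $[{R_i}\,_\la R_j]\subset R_{\geq i+j}[\la]$.
\item[(G2)] $R_0$ is a subalgebra $\Vir\ltimes\Cur\fs$, spanned by $L$ and a reductive Lie algebra $\fs$.
\item[(G3)] $R_{-1}=\CC[\p]\fm$, where $\dim\fm=N$. Modulo $R_{\geq0}$, the space $\fm$ is an $\fs$-module and $[L_\la G]=(\p+\Delta\la)G$ for $G\in\fm$.
\end{itemize}
The data are given in the following table, whose last two columns are explained below.
\[
\begin{array}{c|c|c|c|c}
R&\fs&\Delta&\kappa&C\\ \hline
CK_6&\so_6&3/2&-2&81\\
K_N&\so_N&3/2&-2&12N+3+12/(N-4)\\
S_N&\fsl_N&1+1/N&-1&3N+13+12/N\\
W_N&\fgl_N&1+1/N&-1&0
\end{array}
\]
Let $\gr R$ be $R$ with the bracket obtained by keeping only the component of degree $i+j$ in (G1). For $W_N$ and $S_N$ we have $\gr R=R$. Moreover $\gr CK_6\subset\gr K_6$.

Fix a Cartan subalgebra $\ft\subset\fs$ and put $\fh=\CC L_0\oplus\ft$. Choose a basis $G_1,\dots,G_N$ of $\fm$ with weights $\al_1,\dots,\al_N$, ordered as follows.
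\begin{itemize}
\item For $K_N$ the order is $\ep_1,\dots,\ep_m,(0),-\ep_m,\dots,-\ep_1$, where $m=[N/2]$ and $0$ occurs for odd $N$.
\item For $W_N$ and $S_N$ we take $G_k=\p_k$.
\item For $CK_6$ we identify $\so_6$ with $\fsl_4$ and $\fm$ with $\Lambda^2\CC^4$. We do this so that the $10$-dimensional summand of $\Lambda^3$ spanning $R_1$ is $S^2(\CC^4)^*$. The weights $e_i+e_j$ ($1\leq i<j\leq4$) of $\fm$ are ordered lexicographically in $(i,j)$.
\end{itemize}
In each case there is a regular real element $t\in\ft$ with $\al_1(t)>\dots>\al_N(t)$. We use it to define the positive roots of $\fs$.

Since $\Delta\notin\ZZ$, we have $\fg^0=\CC L_0\oplus\fs\oplus\fn$, where $\fn$ is the nilpotent ideal spanned by the modes of $R_{\geq1}$ of energy $0$. Let $U_\mu$ be the irreducible $\fs$-module with highest weight $\mu$. Denote by $L(\mu,h)$ the irreducible positive energy module with top $U_\mu$, on which $L_0=h$ and $\fn=0$.

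\begin{proposition}\label{tops}
Let $X$ be an irreducible positive energy module with finite-dimensional top. Then one of the following holds:

(a) $X\simeq L(\mu,h)$, where $\mu$ is dominant integral;

(b) $R=K_N$ with $N$ even, and the mode $Z\in\fn$ of $\xi_1\cdots\xi_N$ acts on the top as a scalar $z\neq0$. In this case $X$ is the whole generalized Verma module.
\end{proposition}

\begin{proof}For $CK_6$ and $S_N$ we have $\fn=0$. For $W_N$ the ideal $\fn$ is one-dimensional and has non-zero $E$-weight. So it acts nilpotently, hence trivially, on the top.

Let $R=K_N$, and write $f^{[e]}$ for the mode of $f$ of energy $e$. By (\ref{KN}),
\begin{equation}\label{modes}
[f^{[e]},g^{[e']}]=(-1)^r\sum_i(\p_if\,\p_ig)^{[e+e']}+\big(e'(r-2)-e(s-2)\big)(fg)^{[e+e']}.
\end{equation}
The sum over $i$ has no component in $\Lambda^N$. Hence $\fg^0$ is a Lie algebra, $\fn'=[\fs,\fn]\simeq\bigoplus_{4\leq 2l<N}\Lambda^{2l}$ is an ideal, and either $\fn=\fn'$ or $\fn=\fn'\oplus\CC Z$ with $Z$ central. Since $\fn'\subset[\fg^0,\mathrm{rad}\,\fg^0]$, it acts trivially on the top $U$. It remains to treat the case $z\neq0$.

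For a monomial $f$, give $f^{[e]}$ the size $\deg f-N/2$, and replace the basis element $Z$ by $Z-z$. Sizes are added in products. By (\ref{modes}), the bracket of two basis elements $x,y$ is a scalar $\langle x,y\rangle$ plus basis elements whose size exceeds the size of $xy$ by at least $N/2-2>0$. The scalar can be non-zero only if $xy$ has size $0$. For complementary monomials, $\langle f^{[-e]},g^{[e]}\rangle=\pm e(N-4)z$, so $\fg^-$ and $\fg^+$ are paired non-degenerately.

A non-empty monomial in $\fg^0$ of size $\geq0$ contains a factor from $\fn'+\CC(Z-z)$, and therefore kills $U$. Let $Y^-$ and $Y^+$ be PBW monomials in $\fg^-$ and $\fg^+$ of opposite energies. Reordering $Y^-Y^+$, we see that it kills $U$ if its size is positive. If its size is $0$, it acts on $U$ as the scalar obtained by Wick contraction with $\langle\,,\rangle$. In each energy the matrix of these operators is thus block triangular with invertible diagonal blocks. So the generalized Verma module is irreducible.
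\end{proof}

We now construct the induced modules. Let $F$ be the vertex superalgebra generated by odd fields $b_k,c_k$ ($1\leq k\leq N$), whose only non-zero brackets are $[{b_k}\,_\la c_k]=[{c_k}\,_\la b_k]=1$. We give $b_k$ conformal weight $\Delta$ and \emph{charge} $-1$, and we give $c_k$ conformal weight $1-\Delta$ and charge $1$. As the generators are odd, each conformal weight space of $F$ is finite-dimensional.

For $x\in R_0$, let $x^F\in F$ be the unique element, bilinear in the $\p^nb_k$ and the $\p^nc_k$, whose bracket with $b_k$ is obtained from the bracket $[x_\la G_k]$ of $\gr R$ by replacing each $G_i$ with $b_i$. These are the usual currents and stress tensor. They satisfy
\[
[{x^F}_\la\, y^F]=[x_\la y]^F+\theta_\la(x,y)
\]
for a scalar cocycle $\theta$. Let $V$ be the universal enveloping vertex algebra of $R_0$ with the opposite cocycle $-\theta$. Denote its generators by $x^V$, and give $V$ charge $0$. Then $x\mapsto x^F+x^V$ is a homomorphism $R_0\to F\otimes V$.

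In $F$ the level of $\so_N$ is $2$, the level of $\fsl_N$ is $1$, and the central charge is $-2N(6\Delta^2-6\Delta+1)$. Hence $[\fs,\fs]$ has level $\kappa$ in $V$, with $\kappa$ as in the table, and $\kappa+h^\vee>0$, where $h^\vee$ is the dual Coxeter number. By the Sugawara construction, $V$ is the tensor product of the universal affine vertex algebra of $\fs$ and the universal Virasoro vertex algebra with the central charge $C$ of the table. For $W_N$ the current $E^V$ has level $-N$, and its share of $L^V$ is $-\frac1{2N}:\!E^VE^V\!:+(\Delta-\frac12)\p E^V$.

\begin{theorem}\label{real}
There is a homomorphism of Lie conformal superalgebras $\Phi:R\to F\otimes V$ that preserves conformal weights, such that $\Phi(R_j)$ has only components of charge $\geq j$. The components of charge exactly $j$ define a homomorphism $\Phi^0:\gr R\to F\otimes V$, and
\begin{equation}\label{lead}
\Phi^0(G_k)=b_k,\qquad \Phi^0(x)=x^F+x^V\quad(x\in R_0).
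\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the classical realization.} Let $A\subset F$ be the commutative subalgebra generated by the $c_k$. Let $F_{\leq1}\subset F$ be the span of the monomials that contain at most one factor $\p^nb_k$. For a Lie conformal superalgebra $Q$ with enveloping vertex algebra $V(Q)$, Wick's formula shows that
\[
F_{\leq1}\otimes1+A\otimes Q\subset F\otimes V(Q)
\]
is closed under the $\la$-bracket and has $A\otimes1$ as an abelian ideal. The quotient is
\[
\cL(Q)=\cD\ltimes(A\otimes Q),\qquad \cD=F_{\leq1}/A .
\]
It is functorial in $Q$, and $\cD$ commutes with $Q=1\otimes Q$. On $\cL(R)$ define the \emph{degree} to be the charge on $\cD$, and the charge plus $j$ on $A\otimes R_j$.

Consider the even derivation $\delta=\big(\sum_k c_k\otimes G_k\big)_{(0)}$ of $\cL(R)$. It commutes with $\p$, preserves conformal weight, raises the charge by $1$, and does not lower the degree. The conformal weight spaces of $\cL(R)$ are finite-dimensional, so $g=\exp\delta$ is an automorphism.

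Since $\delta b_k=-G_k$ and $\delta$ commutes with the modes of the $c_k$, it maps $\cD$ bijectively onto $A\otimes R_{-1}$, preserving the degree. The map
\[
\cD\longrightarrow\cL(R)/\cL(R_{\geq0})=A\otimes R_{-1},\qquad D\longmapsto gD,
\]
is $\delta$ plus terms that raise the degree. Hence it is bijective, and its inverse does not lower the degree. So for each $a\in R$ there is a unique $D_a\in\cD$ with $g(a+D_a)\in\cL(R_{\geq0})$.

The elements $a+D_a$ form the intersection of the subalgebras $R\oplus\cD$ and $g^{-1}\cL(R_{\geq0})$. Therefore $a\mapsto g(a+D_a)$ is a homomorphism. Composing it with the map induced by $R_{\geq0}\to R_{\geq0}/R_{\geq1}=R_0$, we get a homomorphism
\[
\overline\Phi:R\longrightarrow\cL(R_0).
\]
It preserves conformal weights and sends $R_j$ to charges $\geq j$. The leading term of $\overline\Phi(G_k)$ is $b_k$. For $x\in R_0$ the leading term is $x+D$ with $D$ bilinear. Leading terms give a homomorphism of $\gr R$, so bracketing with $b_k$ shows that $D=x^F$.

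\emph{Step 2: the anomaly.} The subalgebra $F_{\leq1}\otimes1+A\otimes R_0^V$ of $F\otimes V$ is an extension of $\cL(R_0)$ by $A$. Lift $\overline\Phi$ to an even $\CC[\p]$-linear map $\widetilde\Phi$ into this subalgebra. We can do this so that $\widetilde\Phi$ preserves conformal weights, sends $R_j$ to charges $\geq j$, and has the leading terms (\ref{lead}). Then
\[
\sigma_\la(a,a')=[\widetilde\Phi(a)_\la\widetilde\Phi(a')]-\widetilde\Phi[a_\la a']
\]
is a reduced $2$-cocycle of $R$ with values in $A$, where $R$ acts on $A$ through $\overline\Phi$.

Choose the basis $\{e_i\}$ of $R$ as in (G1), containing $G_1,\dots,G_N$, and let $\gamma^k$ be dual to $G_k$. If $e_i\in R_j$ has conformal weight $\Delta_i$, give $\gamma^i$ conformal weight $1-\Delta_i$ and degree $-j$. Give $c_k$ degree $1$. Then $d$ preserves conformal weight and does not lower the degree.

Let $\cI\subset\widetilde C(R,A)$ be the ideal generated by all $\p^nc_k$ and $\p^n\gamma^k$. It is stable under $d$, because $R_{\geq0}$ is a subalgebra and maps $A$ to its part of positive charge. It is also a direct summand of $\widetilde C(R,A)$ over $\CC[\p]$.

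For $a\in R_i$ and $a'\in R_j$, the value $\sigma_\la(a,a')$ has charges $\geq i+j$. If $i=j=0$, its component of charge $0$ vanishes by the choice of $V$. So the values of $\sigma$ on $R_{\geq0}\otimes R_{\geq0}$ have no constant term. This means that $\sigma$ lies in $\cI/\p\cI$, in degrees $\geq0$.

Now count the number of generators in a monomial. After rescaling the $\gamma^k$, the part of $d$ that preserves this number is the derivation $c_k\mapsto\gamma^k$. The rest of $d$ raises it. Let $\eta$ be the odd derivation that commutes with $\p$, sends $\gamma^k$ to $c_k$, and kills the other generators. Then
\[
d\eta+\eta d=\mathcal E+\mathcal N,
\]
where $\mathcal E$ counts the factors $\p^nc_k$ and $\p^n\gamma^k$, and $\mathcal N$ raises the number of generators. Both terms preserve conformal weight and cochain degree, and when these are fixed there are only finitely many monomials. As $\mathcal E$ is invertible on $\cI$, so is $d\eta+\eta d$. Its inverse commutes with $d$ and $\p$ and does not lower the degree. Hence
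\[
\sigma=d\nu,\qquad \nu=\eta(d\eta+\eta d)^{-1}\sigma\in\cI/\p\cI .
\]
The map $\nu:R\to A$ preserves conformal weights and sends $R_j$ to charges $\geq j$. Its values on $R_0$ have no constant term. Thus $\Phi=\widetilde\Phi-\nu$ is a homomorphism, and its leading terms on $R_{-1}$ and $R_0$ are still (\ref{lead}).
\end{proof}

For $W_N$ and $S_N$ the map $\Phi^0$ is itself a homomorphism of $R$, and from now on we take $\Phi=\Phi^0$ in these two cases.

The vector $\omega_0=c_1\cdots c_N\in F$ spans the space of lowest energy of $F$. Its energy is $N(1-\Delta)$ and its $\ft$-weight is $-\sum_k\al_k$. This weight is $0$ except for $W_N$. Given $(\mu,h)\in\fh^*$, let $M$ be the irreducible highest weight $V$-module whose highest weight vector $v$ has $\ft$-weight $\mu+\sum_k\al_k$ and energy $h+N(\Delta-1)$. We define the \emph{induced module}
\[
T(\mu,h)=F\otimes M .
\]
The superalgebra $\fg$ acts on it through $\Phi$, and $\Alg(\gr R)$ acts through $\Phi^0$. Weights and energies in $T(\mu,h)$ will refer to the action through $\Phi^0$. Each energy space involves only finitely many charges.

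The space of lowest energy has charge $N$. Therefore $\fg^0$ acts on it by its leading terms, and it is $U_\mu$ with $L_0=h$ and $\fn=0$. Consequently $L(\mu,h)$ is a subquotient of $T(\mu,h)$. We call $T(\mu,h)$, the module $L(\mu,h)$ and the weight $(\mu,h)$ \emph{degenerate} if $T(\mu,h)$ is reducible.

\section{Degenerate modules and characters}\label{s4}

Write an integer $p$ as $p=nN+k$ with $n\in\ZZ$ and $1\leq k\leq N$. Let $\th_p\in\fh^*$ be the weight of the mode $(G_k)_{(-n)}$. It has energy $\Delta-1+n$ and restricts to $\al_k$ on $\ft$. Define $\Lambda_p\in\fh^*$ for all $p\in\ZZ$ by
\[
\Lambda_0=(\mu,h),\qquad \Lambda_p=\Lambda_{p-1}+\th_p .
\]
The next two theorems are the main results of the paper.

\begin{theorem}\label{main}
(a) Let $R=CK_6$, and write $\mu=\sum_{i=1}^4l_ie_i$ as a weight of $\fsl_4$. If
\[
l_i-l_j+j-i\neq1\qquad\text{for all } i<j,
\]
then $T(\mu,h)$ is irreducible for every $h$. If $\mu$ is dominant integral with Dynkin labels $n_1,n_2,n_3$, then $(\mu,h)$ is degenerate if and only if $n_1n_2n_3=0$.

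(b) Let $R=K_N$, $N\geq5$. If
\[
\mu+\al_1+\dots+\al_{k-1}\notin\CC\al_k\qquad\text{for all } k=1,\dots,N,
\]
then $T(\mu,h)$ is irreducible for every $h$. If $\mu$ is dominant integral, then $(\mu,h)$ is degenerate if and only if $\mu\in\ZZ_{\geq0}\,\ep_1$.

(c) Let $R=W_N$ or $S_N$, $N\geq3$. Then $(\mu,h)$ is degenerate if and only if
\[
\Lambda_{p-1}\in\CC\th_p\qquad\text{for some } p\in\ZZ .
\]
For each $\mu$ this holds for at most countably many $h$. For dominant integral $\mu$ it can hold only if the restriction of $\mu$ to $\fsl_N$ is a multiple of the first or the last fundamental weight.
\end{theorem}

Let $\chi^{\rm aff}_\mu$ be the character of the irreducible highest weight module of level $\kappa$ over the affinization of $\fs$, normalized so that its term in $q^0$ is $\ch U_\mu$. For $\fgl_N$ it includes the Heisenberg factor $\prod_{n\geq1}(1-q^n)^{-1}$. Let $\chi^{\Vir}_{h'}$ be the character of the irreducible Virasoro module with central charge $C$ and lowest energy $h'$, normalized to begin with $1$.

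\begin{theorem}\label{char}
If $(\mu,h)$ is non-degenerate, then $L(\mu,h)=F\otimes M$ and
\begin{equation}\label{formula}
\ch L(\mu,h)=q^h\,\chi^{\rm aff}_\mu\,\chi^{\Vir}_{h'}
\prod_{k=1}^N\prod_{n\geq0}\big(1+e^{\al_k}q^{n+\Delta-1}\big)\big(1+e^{-\al_k}q^{n+2-\Delta}\big).
\end{equation}
Here
\[
h'=h+N(\Delta-1)-\frac{(\mu,\mu+2\rho)}{2(\kappa+h^\vee)},
\]
where $\mu$ is restricted to $[\fs,\fs]$ and long roots have square length $2$. For $W_N$ one must add to $h'$ the term $\frac{j^2}{2N}+(\Delta-\frac12)j$, where $j=\mu(E)-N$.

If $(\mu,h)$ is degenerate, then (\ref{formula}) is an upper bound for the character and is not attained.
\end{theorem}

\begin{remark}
(a) The level $\kappa$ is non-critical, so $\chi^{\rm aff}_\mu$ is given for every $\mu$ by \cite{KT}. For example, let $\mu$ be dominant integral. Write the affine highest weight as $w\cdot\Lambda$, where $\Lambda+\hat\rho$ is dominant and $w$ is the longest element of the affine Weyl group giving this weight. Then the irreducible character is
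\[
\sum_{y\geq w}(-1)^{\ell(y)-\ell(w)}Q_{w,y}(1)\ch M(y\cdot\Lambda),
\]
where the $Q_{w,y}$ are the inverse Kazhdan--Lusztig polynomials and the $M(\cdot)$ are Verma modules. The factor $\chi^{\Vir}_{h'}$ is given by \cite{FFu}.

(b) For $CK_6$ we have $h'=h+3-\frac14(\mu,\mu+2\rho)$, and $C=81=13+6(u+u^{-1})$ with $u=(17+2\sqrt{70})/3$ irrational. If $h'=\big((u+1)^2-(ru+s)^2\big)/4u$ for positive integers $r,s$, then
\[
\chi^{\Vir}_{h'}=(1-q^{rs})\prod_{n\geq1}(1-q^n)^{-1}.
\]
For all other $h'$ the factor $1-q^{rs}$ is absent.

(c) The generalized Verma modules over $K_N$ are freely generated by $2^{N-1}$ even and $2^{N-1}$ odd fields. Formula (\ref{formula}) involves only $\binom N2+1$ even and $2N$ odd fields.
\end{remark}

The rest of the section contains the proofs, which we divide into several lemmas. We write $T=T(\mu,h)$.

For $p=nN+k$, let $\beta_p=(b_k)_{(-n)}$, and let $\beta_p^*=(c_k)_{(n-1)}$ be the dual mode. Up to a scalar, $F$ contains a unique vector $\omega_p$ with
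\[
\beta_q\omega_p=0\quad(q\leq p),\qquad \beta_q^*\omega_p=0\quad(q>p).
\]
For $p=0$ this is the vector $\omega_0$ above, and we normalize the others by $\omega_p=\beta_p\omega_{p-1}$. The \emph{extremal vector} $w_p=\omega_p\otimes v\in T$ has weight $\Lambda_p$ and charge $N-p$.

Take the element $t\in\ft$ of Section \ref{s3} small and generic, and put $\phi=L_0-t\in\fh$. Then the following hold:
\begin{itemize}
\item $\th_p(\phi)$ is a strictly increasing function of $p$;
\item $\phi$ is positive on the weights of the \emph{lowering} modes of $R_0$, that is, the modes of positive energy and the negative root vectors of $\fs$, and it is negative on the weights of the opposite, \emph{raising}, modes;
\item evaluation at $\phi$ is injective on the group generated by the weights of $\fg$.
\end{itemize}

\begin{lemma}\label{extremal}
Let $\phi_p$ be the operator $\phi+\th_p(\phi)\cdot(\mathrm{charge})$ on $T$. Its lowest eigenspace is $\CC w_{p-1}\oplus\CC w_p$.
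\end{lemma}

\begin{proof}
The space $T$ is spanned by the vectors obtained from $w_p$ by applying operators $\beta_q$ with $q>p$, operators $\beta^*_q$ with $q\leq p$, and lowering operators of $V$. The operator $\beta_q$ changes the eigenvalue of $\phi_p$ by $\th_q(\phi)-\th_p(\phi)$, and $\beta_q^*$ changes it by the opposite amount. So all these operators strictly increase the eigenvalue, except for $\beta_p^*$. The latter preserves the eigenvalue and sends $w_p$ to $w_{p-1}$.
\end{proof}

Let $\Psi$ be a linear combination of modes of $R_1$ of weight $-\th_p$, acting on $T$ through $\Phi^0$. Its bracket with $(G_k)_{(-n)}$ in $\Alg(\gr R)$ is an element $H_\Psi\in\fh$. Denote by $\fa_p\subset\fh$ the space of all the $H_\Psi$.

The operator $\Psi$ commutes with $\phi_p$ and has charge $1$, so $\Psi w_{p-1}=0$ by Lemma \ref{extremal}. Therefore
\begin{equation}\label{reflection}
\beta_pw_{p-1}=w_p,\qquad \Psi w_p=\Lambda_{p-1}(H_\Psi)\,w_{p-1}.
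\end{equation}

\begin{lemma}\label{irred}
If $\Lambda_{p-1}(\fa_p)\neq0$ for all $p\in\ZZ$, then $T$ is an irreducible $\fg$-module.
\end{lemma}

\begin{proof}
We first show that $T$ is irreducible over $\Alg(\gr R)$. Let $P$ be a non-zero submodule, and take $0\neq y\in P$. For large $p$, the vector $y$ is a combination of vectors $\beta^*_{q_1}\cdots\beta^*_{q_r}\omega_p\otimes m$ with all $q_i\leq p$. Apply to $y$ the product $\beta_{q_r}\cdots\beta_{q_1}$ corresponding to a longest monomial that occurs. We obtain $\omega_p\otimes m\in P$ with $m\neq0$.

By Lemma \ref{extremal}, the raising modes of the fields $x^F$ ($x\in R_0$) kill $\omega_p$. So the raising modes of $R_0$ act on $\omega_p\otimes M$ through the second factor. Since $M$ is an irreducible highest weight module, we get $w_p\in P$.

By (\ref{reflection}) and the hypothesis, $P$ now contains $w_q$ for every $q\in\ZZ$. The space $F$ is spanned by products of the operators $\beta_r$ applied to the $\omega_q$, so $F\otimes v\subset P$. The subspace $\{m\in M: F\otimes m\subset P\}$ is stable under the modes of $x^V=\Phi^0(x)-x^F$. Hence it equals $M$, and $P=T$.

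Now let $X\neq0$ be a $\fg$-submodule of $T$. On each energy space, $L_0$ acts through $\Phi$ as the energy plus a nilpotent operator that raises the charge. So $X$ is graded by the energy.

Let $\gr X$ be the span of the components of lowest charge of the homogeneous elements of $X$. By Theorem \ref{real}, it is a non-zero $\Alg(\gr R)$-submodule, so $\gr X=T$. Each energy space involves only finitely many charges, and therefore $X=T$.
\end{proof}

\begin{lemma}\label{brackets}
Let $p=nN+k$.

(a) For $CK_6$ and $\al_k=e_i+e_j$, the space $\fa_p$ contains $E_{ii}-E_{jj}\in\fsl_4$.

(b) For $K_N$, the space $\fa_p$ contains $\ft\cap\ker\al_k$.

(c) For $W_N$ and $S_N$ we have $\fa_p=\ker\th_p$.
\end{lemma}

\begin{proof}
In $\gr K_N$, the $\la$-bracket of $G\in\Lambda^1$ and $\psi\in\Lambda^3$ is, up to sign, the contraction of $\psi$ with $G$. It does not depend on $\la$. If this contraction is $H\in\ft$ for $G=G_k$, then we can take $\Psi=\psi_{(n)}$, and so $H\in\fa_p$.

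(b) Let $G'\in\Lambda^1$ be the vector of weight $-\al_k$ dual to $G_k$. Let $G^\pm$ have weights $\pm\ep_j$, where $\ep_j\neq\pm\al_k$. The contraction of $G'G^+G^-$ with $G_k$ is a non-zero multiple of $G^+G^-$, which is a multiple of the $j$-th coordinate vector of $\ft$. These vectors span $\ft\cap\ker\al_k$.

(a) The contraction is a non-zero equivariant map $\Lambda^2\CC^4\otimes S^2(\CC^4)^*\to\fsl_4$. Such a map is unique up to a scalar, and it is the product of a skew-symmetric matrix and a symmetric matrix. It remains to note that $(E_{ij}-E_{ji})(E_{ij}+E_{ji})=E_{ii}-E_{jj}$.

(c) The mode $(G_k)_{(-n)}$ is odd and has square zero, so it commutes with each $H_\Psi$. Thus $\fa_p\subset\ker\th_p$.

Put $H_j=\xi_j\p_j$. Consider the elements $\xi_kH_j\in W_N$ and $\xi_k(H_i-H_j)\in S_N$, where $i,j\neq k$. Their brackets with $\p_k$ are $H_j$ and $H_i-H_j$. Hence $\fa_p\supset\ft\cap\ker\al_k$ in both cases.

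The element $\psi=\xi_k-\frac1{N-1}\p(\xi_kE)$ lies in $S_N$, and
\[
[{\p_k}\,_\la\psi]=1+\la H_k-\frac{\la+\p}{N-1}(E-H_k)\ \in\ -L+\CC[\la,\p]\ft .
\]
So $\fa_p$ also contains an element outside $\ft$. Comparing dimensions, we get $\fa_p=\ker\th_p$.
\end{proof}

\begin{lemma}\label{WS}
Let $R=W_N$ or $S_N$. If $\Lambda_{p-1}\in\CC\th_p$ for some $p$, then $T$ is reducible.
\end{lemma}

\begin{proof}
Here $\Phi=\Phi^0$, so $\phi_p$ defines compatible gradings of $\fg$ and $T$. Let $\fg_{[0]}$ be the part of $\fg$ of degree zero. By the PBW theorem and Lemma \ref{extremal}, the submodule generated by $w_p$ meets $\CC w_{p-1}\oplus\CC w_p$ in $U(\fg_{[0]})w_p$.

A homogeneous element of $\fg_{[0]}$ can send $w_p$ to a non-zero multiple of $w_{p-1}$ only if it has charge $1$. In that case its weight is $-\th_p$, because $t$ is generic. But such an element kills $w_p$, by (\ref{reflection}) and Lemma \ref{brackets}(c). So $\CC w_p$ is stable under $\fg_{[0]}$, and $w_{p-1}\notin U(\fg)w_p$.
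\end{proof}

For $CK_6$ and $K_N$ we prove reducibility by finding a singular vector. Let $\fm_1\subset\Lambda^3$ be the space that spans $R_1$ over $\CC[\p]$. Using the bracket $\fm\otimes\fm_1\to\fs$ of $\gr R$, define the $\fs$-equivariant map
\[
B:\fm\otimes U_\mu\longrightarrow\fm_1^*\otimes U_\mu,\qquad B(G\otimes u)(\psi)=[G,\psi]u .
\]

\begin{lemma}\label{singular}
Let $R=CK_6$ or $K_N$.

(a) If $\ker B\neq0$, then $T$ is reducible for every $h$.

(b) Let $\mu$ be dominant integral. If $R=CK_6$ and $n_1n_2n_3=0$, or if $R=K_N$ and $\mu\in\ZZ_{\geq0}\,\ep_1$, then $\ker B\neq0$.
\end{lemma}

\begin{proof}
(a) The space of energy $h+\frac12$ is $Y_-\oplus Y_+$, where
\[
Y_-=\bigoplus_k(b_k)_{(0)}\omega_0\otimes U_\mu,\qquad
Y_+=\bigoplus_k(c_k)_{(-2)}\omega_0\otimes U_\mu
\]
have charges $N-1$ and $N+1$. The modes of energy $-\frac12$ map this space to the top, which has charge $N$. Hence those of $R_{\geq2}$ act on it by zero. Those of $R_1$ kill $Y_+$ and act on $Y_-\simeq\fm\otimes U_\mu$ by their leading terms, that is, by the map $B$.

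Let $0\neq y_-\in Y_-$ lie in $\ker B$. On $Y_+$ the mode $(G_k)_{(1)}$ acts as $(b_k)_{(1)}$. These $N$ operators together map $Y_+$ isomorphically onto $U_\mu^{\oplus N}$. So there is $y_+\in Y_+$ such that $y=y_-+y_+$ is killed by all the $(G_k)_{(1)}$.

The modes of energy less than $-\frac12$ also kill $y$, so $\fg^-y=0$. Thus $y$ generates a non-zero submodule that does not meet the top.

(b) For $K_N$ and $\mu=n\ep_1$ we have $U_\mu\subset S^n\fm$, with highest weight vector $G_1^n$. The element $[G_1,\psi]\in\fs$ kills $G_1$, because contracting twice with $G_1$ gives zero. Hence $G_1\otimes G_1^n\in\ker B$.

For $CK_6$, let $i$ be minimal with $l_i=l_{i+1}$. By the Pieri rules, the irreducible module with highest weight $\mu+e_i+e_{i+1}$ occurs in $\Lambda^2\CC^4\otimes U_\mu$ but not in $S^2\CC^4\otimes U_\mu$. So it lies in $\ker B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
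Let $p=nN+k$. On $\ft\cap[\fs,\fs]$ the sum of all the $\al_i$ vanishes, so there $\Lambda_{p-1}$ restricts to
\[
\mu_k=\mu+\al_1+\dots+\al_{k-1}.
\]

(a) Let $\al_k=e_i+e_j$ with $i<j$. Among the pairs that precede $(i,j)$, exactly $j-2$ contain $i$ and exactly $i-1$ contain $j$. Hence
\[
\mu_k(E_{ii}-E_{jj})=l_i-l_j+j-i-1 .
\]
The first assertion now follows from Lemmas \ref{irred} and \ref{brackets}. For dominant integral $\mu$, this number vanishes only if $j=i+1$ and $l_i=l_{i+1}$. Together with Lemma \ref{singular}, this gives the second assertion.

(b) The first assertion follows from Lemmas \ref{irred} and \ref{brackets}. Let $\mu$ be dominant integral. For $1<k<N$, the $\ep_1$-coordinate of $\mu_k$ is positive and that of $\al_k$ is zero, so $\mu_k\notin\CC\al_k$. Since $\mu_1=\mu$ and $\mu_N=\mu+\ep_1$, the condition fails for $k=1$ or $k=N$ only if $\mu\in\ZZ_{\geq0}\,\ep_1$. For these weights Lemma \ref{singular} applies.

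(c) The criterion follows from Lemmas \ref{irred}, \ref{brackets} and \ref{WS}. Since $\al_k\neq0$, for given $\mu$ and $p$ it holds for at most one value of $h$. Let $\mu$ be dominant integral. For $1<k<N$, the value of $\mu_k$ on the highest coroot is positive and that of $\al_k$ is zero. So the criterion can hold only for $k=1$ or $k=N$, and then the restriction of $\mu$ to $\fsl_N$ is proportional to $\al_1$ or $\al_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The actions of $\fh$ on $T$ through $\Phi$ and through $\Phi^0$ differ by operators that raise the charge. The filtration by charge is finite on each energy space, so both actions have the same generalized weight multiplicities. These are given by $\ch F\cdot\ch M$.

The monomial basis of $F$ built on $\omega_0$ gives the double product in (\ref{formula}). By the Sugawara construction, $M$ is the tensor product of an irreducible affine module and the irreducible Virasoro module with central charge $C$ and lowest energy $h'$. So the right-hand side of (\ref{formula}) is $\ch T$.

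Finally, $L(\mu,h)$ is a subquotient of $T$, and it equals $T$ exactly when $T$ is irreducible.
\end{proof}

\end{document}
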